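\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\Tr{\mathrm{Tr}\,}
\def\ran{\mathrm{ran}\,}

\begin{document}
\baselineskip=15pt

\title{Hadamard matrices and the partial trace of positive matrices with Hermitian blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bourin and Lee showed that a positive matrix $H$ with $\beta\times\beta$ Hermitian blocks, $\beta$ a power of two, becomes an average of $\beta$ isometric congruences of its partial trace once both matrices are repeated $2^{\beta}$ times. We prove that no repetition is needed, and that $\beta$ may be the order of any Hadamard matrix. Conversely, if $\beta\ge 3$ is not a multiple of four, the decomposition fails for some $H$, whatever the number of repetitions. This settles every $\beta<2000$, and every $\beta$ if the Hadamard conjecture is true.
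\end{abstract}

{\small\noindent
AMS subject classification 2020: 15A42, 15A60, 15B34, 47A30.}

\section{Introduction and a cancellation lemma}

A positive semi-definite matrix $H=[A_{s,t}]$ with Hermitian blocks is majorised by its partial trace $\Delta=\sum_s A_{s,s}$. This is a case of a theorem of Hiroshima \cite{Hir} in quantum information theory. It means that $H$ is a convex combination of matrices $V\Delta V^*$, where the $V$'s are isometries. If $H$ is invertible and has $\beta\times\beta$ blocks, a comparison of ranks shows that at least $\beta$ terms are required. The present article asks when $\beta$ terms are enough.

We write $\bM_{p,q}$ for the $p\times q$ complex matrices, $\bM_n$ for $\bM_{n,n}$, and $\bM_n^+$ for its positive semi-definite cone. An isometry is a matrix $V$ with $V^*V=I$, and $\oplus^mA=I_m\otimes A$ is the direct sum of $m$ copies of $A$. Our starting point is the main result of Bourin and Lee in \cite{BL2}.

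\begin{theorem}[Bourin--Lee]\label{thm-BL}
Suppose that $\beta$ is a power of two, and set $m=2^{\beta}$. If $H\in\bM_{\beta n}^+$ has Hermitian blocks in $\bM_n$ and partial trace $\Delta$, then there are isometries $V_k\in\bM_{m\beta n,mn}$ such that
\begin{equation}\label{eq-BL}
\oplus^m H=\frac1\beta\sum_{k=1}^{\beta}V_k\left(\oplus^m\Delta\right)V_k^*.
\end{equation}
\end{theorem}

With complex isometries, Bourin, Lee and Lin \cite{BLL} obtained $m=1$ for $\beta=2$ and $m=2$ for $\beta=4$. The case $\beta=3$, $m=1$ is left undecided in \cite{BL2}, where a positive answer is regarded as unlikely; see also \cite{Bou}. If direct sums are not allowed, the majorisation alone gives an average of $\beta n$ terms \cite{BL3}, a number which grows with the size of the blocks.

We will see that the two restrictions in Theorem \ref{thm-BL} are of different kinds. The condition on $\beta$ can be much weakened, but an arithmetic obstruction remains. The direct sums, on the other hand, can always be cancelled. The reason is the following consequence of the solution of Horn's problem by Klyachko \cite{Kly} and Knutson and Tao \cite{KT}.

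\begin{lemma}\label{lem-cancel}
Let $A_0,\ldots,A_p\in\bM_d$ be Hermitian and suppose that
$$
\oplus^mA_0=\sum_{j=1}^pW_j\left(\oplus^mA_j\right)W_j^*
$$
for some $m\ge1$ and some unitaries $W_j\in\bM_{md}$. Then $A_0=\sum_{j=1}^pU_jA_jU_j^*$ for some unitaries $U_j\in\bM_d$. If all the $A_j$ are real, the $U_j$ can be chosen real.
\end{lemma}

\begin{proof}
For a Hermitian $S\in\bM_{md}$, cut the decreasing list of its eigenvalues into $d$ consecutive groups of $m$, and let $\ell(S)\in\bR^d$ be the list of the means of these groups. We use two known facts.

(a) If $S,S'\in\bM_{md}$ are Hermitian, there are Hermitian $B,B'\in\bM_d$ such that $B$, $B'$, $B+B'$ have eigenvalues $\ell(S)$, $\ell(S')$, $\ell(S+S')$. This is \cite[Theorem 0.2]{BCDLT}. It is stated there for self-adjoint elements of any $\mathrm{II}_1$ factor, $\ell(S)$ being the list of the means of the eigenvalue function of $S$ over the intervals $[(i-1)/d,i/d]$. Such a factor contains a unital copy of $\bM_{md}$.

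(b) Three lists which are the eigenvalues of $B$, $B'$, $B+B'$ for a Hermitian pair are also so for a real symmetric pair \cite[Theorems 1 and 3]{Ful}.

Let $S_j=\sum_{i\le j}W_i(\oplus^mA_i)W_i^*$. By (a) and a unitary congruence, for $j\ge2$, every Hermitian matrix with eigenvalues $\ell(S_j)$ is the sum of one with eigenvalues $\ell(S_{j-1})$ and one unitarily equivalent to $A_j$. By (b), if the given matrix is real, both summands can be taken real. Since $\ell(S_p)$ and $\ell(S_1)$ are the eigenvalues of $A_0$ and $A_1$, the lemma follows by descending from $j=p$ to $j=2$.
\end{proof}

For other uses of Horn's inequalities in the study of unitary orbits, see \cite{Zhou}.

Section 2 contains our two theorems and some consequences. The decomposition is proved in Section 3, and the obstruction, which is the more delicate part, in Section 4. The last section treats small partitions and separable states, and describes what remains open.

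\section{Partial trace without direct sums}

A Hadamard matrix is a square matrix with entries $\pm1$ and orthogonal columns. We call its size a \emph{Hadamard order}, and we denote by $h(\beta)$ the least Hadamard order which is $\ge\beta$. Powers of two are Hadamard orders. So is $2(q+1)$ for each odd prime $q$ \cite{Pal}, whence $h(\beta)/\beta\to1$ by the prime number theorem. Apart from $1$ and $2$, a Hadamard order is a multiple of four. The Hadamard conjecture asserts that all multiples of four occur, and this is now known below $2000$, see \cite{EKLO}.

\begin{theorem}\label{thm-yes}
Let $H\in\bM_{\beta n}^+$ have $\beta\times\beta$ Hermitian blocks in $\bM_n$ and partial trace $\Delta$. If $\beta$ is a Hadamard order, then
\begin{equation}\label{eq-main}
H=\frac1\beta\sum_{k=1}^{\beta}V_k\Delta V_k^*
\end{equation}
for some isometries $V_k\in\bM_{\beta n,n}$. More generally, for any $\beta$ and any integer $N\ge h(\beta)$, there are isometries $V_k\in\bM_{\beta n,n}$ such that
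\begin{equation}\label{eq-N}
H=\frac1N\sum_{k=1}^{N}V_k\Delta V_k^*.
\end{equation}
If $H$ is real, the isometries can be chosen real.
\end{theorem}

The isometries may depend on $H$ in an arbitrary way, so one could expect Hadamard matrices to be a mere device of the proof. The next theorem shows that divisibility by four is really needed.

\begin{theorem}\label{thm-no}
Let $\beta\ge3$ be an integer not divisible by four. Then there exist $n$ and a real positive definite $H\in\bM_{\beta n}$, with $\beta\times\beta$ symmetric blocks and partial trace $\Delta=I_n$, such that \eqref{eq-BL} fails for every $m\ge1$ and every choice of complex isometries.
\end{theorem}

Together, the two theorems give a classification.

\begin{cor}
Let $\beta<2000$. The decomposition \eqref{eq-main} exists for all $n$ and all $H\in\bM_{\beta n}^+$ with Hermitian blocks in $\bM_n$ if and only if $\beta$ is $1$, $2$ or a multiple of four. If the Hadamard conjecture holds, the same is true for every $\beta$.
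\end{cor}

They also show that, when $\beta+1\ge4$ is a Hadamard order, the least $N$ for which \eqref{eq-N} is always possible is exactly $\beta+1$.

\begin{remark}
Unequal weights do not help in Theorem \ref{thm-no}. Indeed, the ordered spectra of the Hermitian tuples $(B_1,\ldots,B_\beta,\sum_kB_k)$ form a convex cone \cite{Ful}. Hence the probability vectors $(w_k)$ for which $\oplus^mH$ has the form $\sum_{k=1}^{\beta}w_kV_k(\oplus^m\Delta)V_k^*$ form a convex set. This set is invariant under permutations, so it contains the uniform vector unless it is empty.
\end{remark}

\subsection{Around Horn's problem}

A decomposition such as \eqref{eq-main} can be turned around by means of the usual expression of a pinching as an average \cite{Bha}. The next lemma holds for every $\beta$ and will be used again in Section 4.

\begin{lemma}\label{lem-pinch}
Let $D\in\bM_n^+$ and $G=\frac1\beta\sum_{k=1}^\beta V_kDV_k^*$, with isometries $V_k\in\bM_{\beta n,n}$. Then $\oplus^\beta D=\sum_{j=1}^\beta U_jGU_j^*$ for some unitaries $U_j\in\bM_{\beta n}$.
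\end{lemma}

\begin{proof}
The matrix $X=\beta^{-1/2}[V_1D^{1/2}\ \cdots\ V_\beta D^{1/2}]$ is square, so $G=XX^*$ is unitarily equivalent to $X^*X$, whose diagonal blocks all equal $D/\beta$. With $\omega=e^{2\pi i/\beta}$ and $\Omega=\oplus_{k=1}^\beta\,\omega^kI_n$, we have $\sum_{j=1}^\beta\Omega^jX^*X\Omega^{-j}=\oplus^\beta D$.
\end{proof}

It follows that, up to multiplicities, Theorem \ref{thm-yes} contains every relation between the spectra of $H$ and $\Delta$.

\begin{cor}
Let $\beta$ be a Hadamard order, $G\in\bM_{\beta n}^+$ and $D\in\bM_n^+$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $G=\frac1\beta\sum_{k=1}^\beta V_kDV_k^*$ for some isometries $V_k\in\bM_{\beta n,n}$.
\item[\rm(ii)] For some $m$, the matrix $\oplus^mG$ is unitarily equivalent to a matrix with $\beta\times\beta$ Hermitian blocks and partial trace $\oplus^mD$.
\end{enumerate}
\end{cor}

\begin{proof}
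If (i) holds, take $m=\beta$ and the block diagonal matrix $\oplus_jU_jGU_j^*$ given by Lemma \ref{lem-pinch}. If (ii) holds, Theorem \ref{thm-yes} expresses $\oplus^mG$ as an average of $\beta$ matrices unitarily equivalent to $\oplus^m(D\oplus0)$, and Lemma \ref{lem-cancel} gives (i).
\end{proof}

\subsection{Around rearrangement and Jensen inequalities}

The norm inequality of \cite[Corollary 2.5]{BL2} now comes from an identity in $\bM_n$.

\begin{cor}
Let $S_1,\ldots,S_\beta\in\bM_n$ be commuting Hermitian matrices, $T\in\bM_n^+$ and $N\ge h(\beta)$. Then, for some unitaries $U_k\in\bM_n$,
$$
\sum_{s=1}^\beta S_sT^2S_s=\frac1N\sum_{k=1}^NU_k\left(\sum_{s=1}^\beta TS_s^2T\right)U_k^*.
$$
\end{cor}

\begin{proof}
Let $X=[S_1T\ \cdots\ S_\beta T]$. The left side is $XX^*$, while $H=X^*X$ has Hermitian blocks and partial trace $\Delta=\sum_sTS_s^2T$. By the polar decomposition, $H=WXX^*W^*$ for an isometry $W\in\bM_{\beta n,n}$. Each term $V_k\Delta V_k^*$ in \eqref{eq-N} has its range in $\ran H\subset\ran W$. Hence $W^*V_k\Delta V_k^*W$ is unitarily equivalent to $\Delta$, and it remains to multiply \eqref{eq-N} by $W^*$ and $W$.
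\end{proof}

Similarly, the first trace inequality of \cite[Corollary 2.7]{BL2} has an operator form.

\begin{cor}
Let $H$, $\Delta$ and $N$ be as in Theorem \ref{thm-yes}, and let $f:[0,\infty)\to[0,\infty)$ be concave. Then, for some isometries $W_k\in\bM_{\beta n,n}$,
$$
f(H)\ge\frac1N\sum_{k=1}^NW_kf(\Delta)W_k^*.
$$
\end{cor}

\begin{proof}
The function $f$ is nondecreasing. So, by \cite[Corollary 2.4]{BL1}, for any positive matrices $B_k$ there is a unitary $U$ such that $f(\frac1N\sum_kB_k)\ge\frac1N\sum_kUf(B_k)U^*$. Take $B_k=V_k\Delta V_k^*$, and note that $f(B_k)\ge V_kf(\Delta)V_k^*$ as $f(0)\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm-yes}}

As in \cite{BL2}, we use generators of a Clifford algebra. The real symmetric matrices
$$
Q_s=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(s-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(\beta-s)},\qquad1\le s\le\beta,
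$$
of size $2^\beta$, satisfy
\begin{equation}\label{eq-cliff}
Q_s^2=I,\qquad Q_sQ_t=-Q_tQ_s\quad(s\ne t).
\end{equation}

\begin{proof}
Write $H=[A_{s,t}]$ and $H^{1/2}=[X_1\ \cdots\ X_\beta]$ with $X_s\in\bM_{\beta n,n}$. Then
$$
\sum_sX_sX_s^*=H,\qquad X_s^*X_t=A_{s,t}=A_{t,s}.
$$
Let $h=h(\beta)$, let $[\varepsilon_{j,s}]$ be a Hadamard matrix of order $h$, and put
$$
Y_j=\sum_{s=1}^\beta\varepsilon_{j,s}\,Q_s\otimes X_s,\qquad1\le j\le h.
$$
In $Y_j^*Y_j$, the terms of indices $(s,t)$ and $(t,s)$, $s\ne t$, cancel by \eqref{eq-cliff}. In $\sum_jY_jY_j^*$, the terms with $s\neq t$ vanish because $\sum_j\varepsilon_{j,s}\varepsilon_{j,t}=0$. Thus
\begin{equation}\label{eq-Y}
Y_j^*Y_j=I_{2^\beta}\otimes\Delta,\qquad\sum_{j=1}^hY_jY_j^*=h\,I_{2^\beta}\otimes H.
\end{equation}

Next we pass from $h$ terms to $N$ terms. For $1\le k\le N$ and $1\le j\le h$, let $P_{k,j}\in\bM_h$ be the projection onto the unit vector
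$$
h^{-1/2}\left(e^{2\pi ia(k/N+j/h)}\right)_{a=1}^h.
$$
For fixed $k$, these vectors form an orthonormal basis. For fixed $j$, we have $\sum_kP_{k,j}=(N/h)I_h$, since $1,\ldots,h$ are distinct modulo $N$. Therefore, with $m=h2^\beta$, the matrices $Z_k=\sum_jP_{k,j}\otimes Y_j$ satisfy
$$
Z_k^*Z_k=\oplus^m\Delta,\qquad\frac1N\sum_{k=1}^NZ_kZ_k^*=\oplus^mH.
$$
By the first relation, $Z_kZ_k^*$ is unitarily equivalent to $\oplus^m(\Delta\oplus0)$, where $\Delta\oplus0\in\bM_{\beta n}$. Lemma \ref{lem-cancel} then yields
$$
H=\frac1N\sum_{k=1}^NU_k(\Delta\oplus0)U_k^*
$$
with unitaries $U_k$, which can be chosen real if $H$ is real. The first $n$ columns of $U_k$ form the required isometry $V_k$.
\end{proof}

\section{Proof of Theorem \ref{thm-no}}

Fix $\beta\ge3$. Throughout this section we make the following assumption, and we will deduce that four divides $\beta$.

\medskip\noindent
(D) \emph{For every $n$, each real positive definite $H\in\bM_{\beta n}$ with symmetric blocks in $\bM_n$ and partial trace $I_n$ satisfies \eqref{eq-BL} for some $m$ and some isometries.}
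\medskip

We first derive an inequality between numbers of negative eigenvalues. By duality, it produces positive matrices with prescribed vectors in their kernels. A suitable choice of these vectors gives, in the limit, operators obeying exact algebraic relations, and these relations force the existence of three orthogonal vectors with entries $\pm1$.

Let $\nu(A)$ be the number of negative eigenvalues of a Hermitian matrix $A$. The first step is in the spirit of the inertial bound for the chromatic number \cite{EW}. Note that $H$ is not assumed positive.

\begin{lemma}\label{lem-inertia}
If $H\in\bM_{\beta n}$ is real symmetric, with symmetric blocks in $\bM_n$ and partial trace $I_n$, then
$$
\nu(I-H)\le(\beta-1)\,\nu(H).
$$
\end{lemma}

\begin{proof}
For large $c$, assumption (D) applies to $H'=(H+cI)/(1+\beta c)$. By Lemma \ref{lem-pinch}, $I=\sum_{j=1}^\beta U_j(\oplus^mH')U_j^*$ for some $m$ and some unitaries, and after a unitary congruence we may assume $U_1=I$. This reads
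$$
\oplus^m(I-H)=\sum_{j=2}^\beta U_j\left(\oplus^mH\right)U_j^*.
$$
Since $\nu(A+B)\le\nu(A)+\nu(B)$, we get $m\,\nu(I-H)\le(\beta-1)\,m\,\nu(H)$.
\end{proof}

Let $\cE$ be the real inner product space of finite linear combinations of orthonormal vectors $g_{r,i}$, where $1\le r\le\beta$ and $i\ge0$. Let $\cE_l$ be the span of the $g_{r,i}$ with $i\le l$, and let $E_r$ be the projection of $\cE$ onto the span of $g_{r,0},g_{r,1},\ldots$ We denote by $e_1,\ldots,e_\beta$ the canonical basis of $\bR^\beta$, and we regard operators on $\bR^\beta\otimes\cE_l$ as $\beta\times\beta$ block matrices. The projection
$$
P=E_1\oplus\cdots\oplus E_\beta
$$
leaves $\bR^\beta\otimes\cE_l$ invariant. Its restriction, still denoted by $P$, has symmetric blocks, its partial trace is the identity, and its rank is $\beta(l+1)$.

\begin{lemma}\label{lem-dual}
Given $\psi_1,\ldots,\psi_l\in\bR^\beta\otimes\cE_l$, there is a nonzero positive semi-definite operator $T=[T_{s,t}]$ on $\bR^\beta\otimes\cE_l$ such that
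\begin{equation}\label{eq-T}
T_{1,1}=\cdots=T_{\beta,\beta},\qquad T_{s,t}=-T_{t,s}\quad(s\ne t),\qquad TP=PT,
\end{equation}
and $T\psi_j=0$ for $1\le j\le l$.
\end{lemma}

\begin{proof}
Let $\cL_0$ and $\cL_1$ be the subspaces of $\ker P$ and $\ran P$, respectively, formed by the vectors orthogonal to all the $\psi_j$. Each has codimension at most $l$ in the corresponding space. Let $\mathcal Z$ be the space of real symmetric operators on $\bR^\beta\otimes\cE_l$ with symmetric blocks and zero partial trace.

We claim that no $Z\in\mathcal Z$ has positive definite compressions to both $\cL_0$ and $\cL_1$. Suppose that $Z$ does, and consider $H=P+\epsilon Z$ with $\epsilon>0$. On $\cL_1$, the quadratic form of $I-H$ is that of $-\epsilon Z$, so
$$
\nu(I-H)\ge\dim\cL_1\ge\beta(l+1)-l>(\beta-1)l.
$$
On the other hand, the compression of $H$ to $\ran P\oplus\cL_0$ has the form
$$
\begin{bmatrix}I+O(\epsilon)&O(\epsilon)\\O(\epsilon)&\epsilon Z_0\end{bmatrix}
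$$
with $Z_0$ positive definite. The Schur complement of the first block is $\epsilon Z_0+O(\epsilon^2)$, so this compression is positive definite for small $\epsilon$. Then $\nu(H)\le l$, contrary to Lemma \ref{lem-inertia}. This proves the claim.

The pairs of compressions of the elements of $\mathcal Z$ thus form a linear space which misses the open convex cone of pairs of positive definite operators on $\cL_0$ and $\cL_1$. By the separation theorem, there are positive semi-definite operators $T_0$, $T_1$, supported on $\cL_0$, $\cL_1$ and not both zero, such that $T=T_0+T_1$ satisfies $\Tr TZ=0$ for all $Z\in\mathcal Z$. By construction, $T$ commutes with $P$ and annihilates the $\psi_j$.

Finally, let $s\ne t$ and let $S$ be a symmetric operator on $\cE_l$. The choices
$$
Z=(e_se_s^*-e_te_t^*)\otimes S,\qquad Z=(e_se_t^*+e_te_s^*)\otimes S
$$
show that $T_{s,s}-T_{t,t}$ and $T_{s,t}+T_{t,s}$ are orthogonal to $S$. Both are symmetric and $S$ is arbitrary, so both vanish.
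\end{proof}

Lemma \ref{lem-dual} allows one new linear relation each time $l$ increases by one. We use this freedom, as in the familiar linearisation trick, to make the off-diagonal blocks of $T$ unitary.

\begin{lemma}\label{lem-limit}
There exist nonzero real Hilbert spaces $\cK$, $\cH$, unitary operators $J_1,\ldots,J_\beta:\cK\to\cH$, and orthogonal projections $F_1,\ldots,F_\beta$ on $\cK$ with sum $I$, such that
\begin{equation}\label{eq-J}
J_s^*J_t=-J_t^*J_s\quad(s\ne t),\qquad F_sJ_s^*J_t=J_s^*J_tF_t\quad(\text{all }s,t).
\end{equation}
\end{lemma}

\begin{proof}
List all triples $(s,t,g_{r,i})$, with $1\le r,s,t\le\beta$ and $i\ge0$, in order of nondecreasing $i$, as $(s_j,t_j,u_j)$, $j=1,2,\ldots$ Then $u_j\in\cE_{j-1}$. Put $g_j=\sum_rg_{r,j}$ for $j\geq 0$, and
$$
\psi_j=e_{s_j}\otimes u_j-e_{t_j}\otimes g_j\in\bR^\beta\otimes\cE_j,\qquad j\ge1.
$$

For each $l$, let $T^{(l)}$ be given by Lemma \ref{lem-dual} for $\psi_1,\ldots,\psi_l$. Let $\sigma$ be its common diagonal block, and consider the seminorm $|u|=\langle u,\sigma u\rangle^{1/2}$ on $\cE_l$. As $T^{(l)}$ commutes with $P$, the operator $\sigma$ commutes with every $E_r$, so that $|g_{r,i}|\le|g_i|$. The relation $T^{(l)}\psi_j=0$ gives $|g_j|=|u_j|$. Since $u_j$ is some $g_{r,i}$ with $i<j$, an induction shows that
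$$
|g_{r,i}|\le|g_0|\qquad(1\le r\le\beta,\ 0\le i\le l).
$$
If $|g_0|$ were zero, then $\sigma$, and hence the positive operator $T^{(l)}$, would vanish. We may therefore normalise $T^{(l)}$ by $|g_0|=1$. All its entries in the basis $e_s\otimes g_{r,i}$ then lie in $[-1,1]$.

By a diagonal argument, a subsequence of $(T^{(l)})$ converges entrywise to a positive semi-definite bilinear form $\tau$ on $\bR^\beta\otimes\cE$. Write $\tau_{s,t}(u,v)=\tau(e_s\otimes u,e_t\otimes v)$. From \eqref{eq-T} we obtain
\begin{equation}\label{eq-tau}
\tau_{s,s}=\tau_{1,1},\qquad\tau_{s,t}=-\tau_{t,s}\quad(s\ne t),\qquad\tau_{s,t}(E_su,v)=\tau_{s,t}(u,E_tv).
\end{equation}
Moreover, $\tau_{1,1}(g_0,g_0)=1$ and $\tau(\psi_j,\psi_j)=0$ for all $j$.

Let $\cK$ and $\cH$ be the Hilbert spaces obtained from $(\cE,\tau_{1,1})$ and $(\bR^\beta\otimes\cE,\tau)$ by dividing out the null vectors and completing. They are nonzero. The maps $u\mapsto e_s\otimes u$ induce isometries $J_s:\cK\to\cH$. By the last relation of \eqref{eq-tau} with $s=t$, the idempotent $E_s$ is symmetric for $\tau_{1,1}$, so it induces an orthogonal projection $F_s$ on $\cK$. These projections add up to $I$, and \eqref{eq-tau} becomes \eqref{eq-J}.

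It remains to see that each $J_t$ is onto. As $\psi_j$ is a null vector, $J_{s_j}u_j=J_{t_j}g_j$. Every triple occurs in our list, so the range of $J_t$ contains all the vectors $J_sg_{r,i}$. These span a dense subspace of $\cH$, and the range of an isometry is closed.
\end{proof}

The final step is close to Lalonde's obstruction for quantum colourings of spheres \cite{Lal}, discussed in Section 5.3. We give a direct argument, valid in infinite dimension.

\begin{proof}[Proof of Theorem \ref{thm-no}]
On $\bR^{2^\beta}\otimes\cK$, consider the unitaries and the projection
$$
R_s=Q_1Q_s\otimes J_1^*J_s\quad(1\le s\le\beta),\qquad B=I\otimes F_1.
$$
By \eqref{eq-cliff} and \eqref{eq-J}, we have $R_s^*R_t=Q_sQ_t\otimes J_s^*J_t=R_t^*R_s$. Since $R_1=I$, the $R_s$ are self-adjoint and commute. By \eqref{eq-J} again, $R_sBR_s=R_s^*BR_s=I\otimes F_s$, so that
\begin{equation}\label{eq-R}
\sum_{s=1}^\beta R_sBR_s=I.
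\end{equation}
For $x\in\{-1,1\}^\beta$, let $\Pi_x=\prod_s\frac12(I+x_sR_s)$. These projections are mutually orthogonal, add up to $I$, and satisfy $R_s\Pi_x=x_s\Pi_x$. Multiplying \eqref{eq-R} by $\Pi_x$ on the left and by $\Pi_y$ on the right gives
$$
\langle x,y\rangle\,\Pi_xB\Pi_y=\delta_{x,y}\Pi_x.
$$
Hence the operator $C=\beta B-I$ satisfies
\begin{equation}\label{eq-C}
\Pi_xC\Pi_y=0\quad\text{whenever}\quad\langle x,y\rangle\ne0,
\end{equation}
including the case $x=y$. As $B$ is a projection, $C^2=(\beta-2)C+(\beta-1)I$. It follows that $\Pi_xC^2\Pi_x=(\beta-1)\Pi_x$, and then that
$$
\sum_{y,z}\Pi_xC\Pi_yC\Pi_zC\Pi_x=\Pi_xC^3\Pi_x=(\beta-1)(\beta-2)\Pi_x.
$$
Choose $x$ with $\Pi_x\ne0$. Since $\beta\ge3$, some term on the left is nonzero, and \eqref{eq-C} shows that the corresponding $x,y,z$ are mutually orthogonal. Therefore $\beta=\langle x+y,x+z\rangle$. Both $x+y$ and $x+z$ have even entries, so four divides $\beta$. Thus (D) is false for all other $\beta\ge3$, which is the theorem.
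\end{proof}

\section{Comments}

\subsection{Real matrices and small partitions}

For $\beta=2$, it is suggested in \cite{BL2} that complex isometries are needed in \eqref{eq-main} even for a real $H$. Theorem \ref{thm-yes} shows that real ones suffice. For $\beta=3,4$, it removes the doubling $H\oplus H$ from the four term decomposition of \cite{BLL}.

The proof of Theorem \ref{thm-no} does not exhibit a matrix, but for $\beta=3$ there is a simple one. Let $H\in\bM_9$ have the symmetric blocks
$$
A_{s,t}=\tfrac15\left(\delta_{s,t}I_3+e_se_t^*+e_te_s^*\right),\qquad1\le s,t\le3,
$$
so that $\Delta=I_3$. If $\bC^3\otimes\bC^3$ is identified with $\bM_3$, then $5H$ is the map $X\mapsto X+X^T+(\Tr X)I$. Hence $H$ has the eigenvalues $1$, $2/5$, $0$ with multiplicities $1$, $5$, $3$. Suppose that \eqref{eq-BL} holds, that is,
$$
3\left(\oplus^mH\right)=P_1+P_2+P_3
$$
with projections $P_k$ of rank $3m$. The eigenspace $\cL$ of this sum for the eigenvalue $3$ has dimension $m$ and is fixed by each $P_k$. So the restriction of $P_k$ to $\cL^\perp$ has rank $2m$. The eigenspace for $6/5$ lies in $\cL^\perp$ and has dimension $5m$, so it contains a unit vector $\xi$ with $P_1\xi=P_2\xi=0$. Then $\langle\xi,P_3\xi\rangle=6/5$, which is absurd. This answers the question on three by three partitions in \cite[Section 1]{BL2}.

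\subsection{Separable states}

The paper \cite{BL2} ends by asking for a decomposition like \eqref{eq-BL} for positive matrices whose partial transpose is positive. No such result can hold with a number of terms depending only on $\beta$. This is already so for $\beta=2$ and for complex separable matrices, that is, sums of tensor products of positive matrices.

\begin{prop}
For each $n\ge2$, there is a separable $Z\in\bM_2\otimes\bM_n$, with partial trace $I_n$, such that any relation $\oplus^mZ=\frac1N\sum_{k=1}^NV_kV_k^*$ with isometries $V_k\in\bM_{2mn,mn}$ requires $N\ge n+1$.
\end{prop}

\begin{proof}
Let $\cF_p$ be the symmetric subspace of $(\bC^2)^{\otimes p}$, of dimension $p+1$, and let $S_p$ be the projection onto it. By Schur's lemma, $\int(zz^*)^{\otimes p}\,dz=S_p/(p+1)$, where $dz$ is the uniform probability on the unit sphere of $\bC^2$. On $\bC^2\otimes\cF_{n-1}$, define
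$$
Z=n\int zz^*\otimes(zz^*)^{\otimes(n-1)}\,dz=\frac n{n+1}S_n.
$$
It is separable by Carath\'eodory's theorem, and its partial trace is the identity of $\cF_{n-1}$. The range of $\oplus^mZ$ has dimension $m(n+1)$, so it contains a unit vector $\xi$ with $V_1^*\xi=0$. Evaluating the quadratic forms at $\xi$ gives $n/(n+1)\le(N-1)/N$.
\end{proof}

\subsection{The remaining orders}

The same dichotomy was found by Lalonde \cite{Lal} in another problem. For $\beta\ge3$, the unit sphere of $\bR^\beta$ has a quantum colouring with $\beta$ colours if $\beta$ is a Hadamard order, and has none if four does not divide $\beta$. His proof goes through maximal code spaces for Clifford errors, and \eqref{eq-R} is a relation of that kind. The point of Lemmas \ref{lem-inertia}--\ref{lem-limit} is that a hypothesis on the eigenvalues of each single matrix $H$ already forces such a structure.

We have not decided \eqref{eq-main} for multiples of four which are not Hadamard orders, should any exist. Our proofs show that this case is tied to an operator version of the Hadamard conjecture. Call \emph{operator Hadamard matrix} of order $\beta$ a $\beta\times\beta$ array $[\varepsilon_{j,s}]$ of self-adjoint unitaries on a nonzero Hilbert space, such that the entries of each row commute and $\sum_j\varepsilon_{j,s}\varepsilon_{j,t}=0$ for $s\ne t$.

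\begin{prop}
Let $\beta\ge3$. If there is an operator Hadamard matrix of order $\beta$ with entries in a $\mathrm{II}_1$ factor, then \eqref{eq-main} holds for all positive $H$ with $\beta\times\beta$ Hermitian blocks. Conversely, if \eqref{eq-main} holds for all such $H$, then there is an operator Hadamard matrix of order $\beta$ on some Hilbert space.
\end{prop}

\begin{proof}
For the first part, complete the $X_s$ of Section 3 with zero columns to square matrices, and put $Y_j=\sum_s\varepsilon_{j,s}\otimes Q_s\otimes X_s$. These operators belong to a $\mathrm{II}_1$ factor. As in \eqref{eq-Y}, we have $Y_j^*Y_j=I\otimes(\Delta\oplus0)$ and $\sum_jY_jY_j^*=\beta\, I\otimes H$. Since $Y_jY_j^*$ and $Y_j^*Y_j$ have the same eigenvalue function, the proof of Lemma \ref{lem-cancel}, with the general form of fact (a), gives \eqref{eq-main}.

For the converse, complexify the operators in \eqref{eq-R}. The projections $B_r=R_rBR_r$ are mutually orthogonal with sum $I$, so $W=\sum_re^{2\pi ir/\beta}B_r$ is unitary. Put $\varepsilon_{j,s}=W^jR_sW^{-j}$. The entries of each row commute. For $s\ne t$ we have $BR_sR_tB=R_sB_sB_tR_t=0$, whence
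$$
\sum_{j=1}^\beta\varepsilon_{j,s}\varepsilon_{j,t}=\beta\sum_{r=1}^\beta B_rR_sR_tB_r=\beta\sum_{r=1}^\beta R_r\left(BR_sR_tB\right)R_r=0.
$$
Thus $[\varepsilon_{j,s}]$ is an operator Hadamard matrix.
\end{proof}

A second question left open is the least $N$ for which \eqref{eq-N} always holds when $\beta\ge5$ is congruent to $1$ or $2$ modulo four. Theorems \ref{thm-yes} and \ref{thm-no} place it between $\beta+1$ and $h(\beta)$. For $\beta=5$, it is $6$, $7$ or $8$.

\end{document}
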